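\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ssim}{\operatorname{sim}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\emod}[1]{#1\text{-}\mod\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathsf{L}}
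\newcommand{\Lpre}{\mathsf{L}_{\mathrm{pre}}}
\newcommand{\Lcl}{\mathsf{L}_{\mathrm{cl}}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}
\def\D{\mathcal{D}}\def\E{\mathcal{E}}\def\F{\mathcal{F}}
\def\G{\mathcal{G}}\def\N{\mathcal{N}}\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}\def\U{\mathcal{U}}\def\V{\mathcal{V}}
\def\W{\mathcal{W}}\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}\def\La{\Lambda}
\def\LW{W_L}\def\LWlen{W_L^{len}}

\title[Arbitrary semibricks in extended module categories]{Arbitrary semibricks and coatomic torsion classes in extended module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Zhou matched the left-finite semibricks in the $d$-extended module category of a finite-dimensional algebra with the functorially finite positive torsion classes. We remove the finiteness assumption. For $d\leq 2$ and every algebra, all semibricks are in bijection with the coatomic positive torsion classes, and this statement fails for each $d\geq 3$. For arbitrary $d$, semibricks correspond to those coatomic classes whose lower covers are labelled by bricks. The labels always exist if the $(d-2)$-extended module category has finitely many bricks. We also determine when every positive torsion class comes from a semibrick, recover every wide subcategory from the $d$-FAE closed subcategory it generates, and settle two points left open by Gupta and Zhou.
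\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$ and a finite-dimensional $K$-algebra $\La$. A semibrick in $\mod\La$ is a set of modules which satisfy Schur's lemma. Ringel \cite{R1} showed that these are exactly the sets of simple objects of wide subcategories. A semibrick $\cS$ is also determined by the smallest torsion class $T(\cS)$ containing it \cite{MS,A1}. Asai \cite{A1} called $\cS$ left-finite when $T(\cS)$ is functorially finite. He proved that left-finite semibricks parametrise both the functorially finite torsion classes and the $2$-term simple-minded collections.

The remaining semibricks are described by the lattice of torsion classes. Its cover relations are labelled by bricks, and its completely join-irreducible elements correspond to bricks \cite{BCZ,DIRRT}. Call an element $x$ of a lattice \emph{coatomic} if every $y<x$ lies below a lower cover of $x$. Asai and Pfeifer \cite[Theorem~7.2]{AP} proved that the torsion classes of the form $T(\cS)$ are exactly the coatomic ones; see also \cite{R2}, and \cite{Sh} for an interpretation in terms of hearts. All torsion classes have this form if and only if $\La$ has finitely many bricks \cite{DIJ,AS}. A version of the last result for length categories appears in \cite{Se2}.

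For $d\geq 1$, the extended module category $\emod{d}$ consists of the complexes in $\D^b(\mod\La)$ with cohomology in degrees $-d+1,\dots,0$ \cite{G,Z}. Here the notion of a torsion class splits into three. In increasing generality, these are $s$-torsion classes, positive torsion classes and $d$-FAE closed subcategories. A semibrick $\cS$ in $\emod{d}$ generates a positive torsion class $T(\cS)$ and a $d$-FAE closed subcategory $\phi(\cS)$. The main theorems of Gupta and Zhou \cite[Theorems~7.6 and~7.10]{GZ} give bijections between left-finite semibricks, left-finite wide subcategories, functorially finite positive torsion classes and $(d+1)$-term simple-minded collections.

For arbitrary semibricks, they prove that $T$ and $\phi$ are injective, but do not describe the images. They also leave two questions open: whether $\phi(\cS)=T(\cS)$, and whether $\cS$ is always the set of simple objects of the wide subcategory $\LW(T(\cS))$ attached to $T(\cS)$. Later work has developed the silting side of the theory \cite{HZ,LZ} and the mutation of simple-minded collections \cite{A3}. As far as we know, it does not address these problems.

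In this paper we extend the bijections of Gupta and Zhou to all semibricks, for every $\La$ and every $d$, as shown in Figure~\ref{fig}. A cover relation $\T'\lessdot\T$ is called \emph{labelled} if $\T$ contains a brick $S$ with $\Hom(\T',S)=0$.

\begin{figure}[htpb]
\centering\footnotesize
\begin{tikzcd}[column sep=4.2em,row sep=1.6em]
\parbox{33mm}{\centering all semibricks}
 \arrow[r,leftrightarrow,"\text{Thm.~\ref{thm:general}}"]
& \parbox{41mm}{\centering coatomic positive torsion classes with labelled lower covers} & \\
\parbox{33mm}{\centering semibricks with $T(\cS)$ an $s$-torsion class}
 \arrow[u,hook]\arrow[r,leftrightarrow,"\text{Thm.~\ref{thm:hearts}}"]
& \parbox{41mm}{\centering coatomic\\ $s$-torsion classes}
 \arrow[u,hook]\arrow[r,leftrightarrow,"\text{Thm.~\ref{thm:hearts}}"]
& \parbox{33mm}{\centering bounded hearts in $\D^{[-d,0]}$ with enough simple subobjects}\\
\parbox{33mm}{\centering left-finite semibricks}
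 \arrow[u,hook]\arrow[r,leftrightarrow,"\text{Gupta--Zhou}"]
& \parbox{41mm}{\centering functorially finite positive torsion classes}
 \arrow[u,hook]\arrow[r,leftrightarrow,"\text{Gupta--Zhou}"]
& \parbox{33mm}{\centering length bounded hearts in $\D^{[-d,0]}$}\arrow[u,hook]
\end{tikzcd}
\caption{Bijections in $\emod{d}$. ``Coatomic'' refers to the lattice of positive torsion classes.}
\label{fig}
\end{figure}

We then ask when the condition on labels can be dropped, so that semibricks are classified by the lattice alone. Say that $\La$ is \emph{$e$-brick-finite} if $\emod{e}$ has finitely many bricks; this is no condition when $e\leq 0$. Our main results, Theorems~\ref{thm:finite} and~\ref{thm:main}, give the following.
\begin{enumerate}
\item If $\La$ is $(d-2)$-brick-finite, then all semibricks, all length wide subcategories and all coatomic positive torsion classes in $\emod{d}$ are in bijection. In particular, this holds for \emph{every} algebra when $d=2$.
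\item If $\La$ is $(d-1)$-brick-finite, then moreover the three kinds of torsion classes coincide, $\phi=T$, and the first two rows of Figure~\ref{fig} agree.
\item $\La$ is $d$-brick-finite if and only if every positive torsion class is generated by a semibrick. In this case all three rows agree.
\end{enumerate}
The indices in (1) and (2) cannot be lowered in general. The conclusion of (1) fails for every $d\geq3$ over a hereditary algebra of rank three (Theorem~\ref{thm:counter}). The conclusion of (2) fails for $d=2$ over the Kronecker algebra, where $\phi(\cS)\neq T(\cS)$ can occur (Example~\ref{ex:kron}). This answers the first question of Gupta and Zhou negatively. Their second question has a positive answer (Theorem~\ref{thm:WLT}). We also show that $\LW(\phi(\W))=\W$ for every wide subcategory $\W$, length or not (Theorem~\ref{thm:WLphi}).

The arguments of \cite{GZ} for left-finite semibricks take place in the heart of a $t$-structure. A general positive torsion class defines no $t$-structure, and this causes two difficulties.

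The first is to find a substitute for the simple objects of the heart. We use a derived form of the torsion, almost torsion-free modules of \cite{BCZ,AHL}. It is combined with a lemma of Nakayama type, which allows us to work modulo the shift of the class.

The second is to construct bricks. In an abelian category they are obtained by taking images, which do not exist in $\emod{d}$. We show that every cover relation at level $d$ lies between a class of level $d-1$ and its shift. If that class defines a $t$-structure, images can be taken in its heart. This descent in the level accounts for the indices in (1) and (2).

Section~\ref{S2} translates torsion-like classes into subcategories of the ambient triangulated category. Section~\ref{S3} studies their simple objects. Section~\ref{S4} proves the bijections of Figure~\ref{fig}, and Section~\ref{S5} treats wide subcategories. These four sections apply to general extended hearts. Section~\ref{S6} turns to finite-dimensional algebras and proves (1)--(3). The counterexamples are in Section~\ref{S7}.

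\section{Notation and background}\label{S2}

Let $\D$ be an essentially small triangulated category with a bounded $t$-structure $(\D^{\leq0},\D^{\geq0})$ and truncation functors $\sigma_{\leq n}$, $\sigma_{\geq n}$. We fix $d\geq1$ and write
\[\E:=\D^{[-d+1,0]}=\D^{\geq -d+1}\cap\D^{\leq 0}\]
for the $d$-extended heart. For $\D=\D^b(\mod\La)$ with its standard $t$-structure, $\E=\emod{d}$. We call $\D$ \emph{Hom-finite} if it is $K$-linear with finite-dimensional morphism spaces.

Subcategories are full, contain $0$, and are closed under isomorphisms. We write $\X*\Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y$ with $X\in\X$ and $Y\in\Y$. The Hom-orthogonals $\X^\perp$ and ${}^\perp\X$ are always taken \emph{in $\D$}, whereas \cite{GZ} takes them in $\E$. The cone of $f$ is $C(f)$. For composable morphisms $u$ and $v$, the octahedral axiom gives a triangle
\begin{equation}\label{eq:oct}
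C(u)\to C(v\circ u)\to C(v).
\end{equation}
References to \cite{GZ} follow the numbering of its revised version. We do not spell out the dual results for torsion-free classes.

\subsection{Aisles and hearts}

An \emph{aisle} is a subcategory $\A$ with $\A[1]\subseteq\A$ and $\D=\A*\A^\perp$, that is, the left half of a $t$-structure. It satisfies $\A={}^\perp(\A^\perp)$. Its heart is $\A\cap\A[1]^\perp$, and $H_\A$ denotes the cohomological functor to the heart. The truncation morphisms induce isomorphisms
\begin{equation}\label{eq:H}
\Hom(X,Y)\cong\Hom(H_\A X,H_\A Y)\qquad\text{for }X\in\A,\ Y\in\A[1]^\perp .
\end{equation}

\begin{lemma}\label{lem:HRS}
Let $\A$ be an aisle with heart $\B$.
\begin{enumerate}
\item If $\U\subseteq\A$ and $Y\in\U^\perp\cap\A[1]^\perp$, then every subobject of $H_\A Y$ in $\B$ lies in $\U^\perp$.
\item Let $\V$ be closed under extensions, with $\A[1]\subseteq\V\subseteq\A$. For $X\in\V$, every quotient of $H_\A X$ in $\B$ lies in $\V$. If $\B$ is noetherian, then $\V$ is an aisle.
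\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $N\subseteq H_\A Y$ and $X\in\U$. By \eqref{eq:H}, the group $\Hom(X,N)\cong\Hom(H_\A X,N)$ embeds into $\Hom(H_\A X,H_\A Y)\cong\Hom(X,Y)=0$.

For (2), we have $H_\A X\in X*\A[2]\subseteq\V$, and any quotient of $H_\A X$ lies in $H_\A X*\B[1]\subseteq\V$. Hence $\V=\A[1]*(\V\cap\B)$, where $\V\cap\B$ is closed under quotients and extensions. If $\B$ is noetherian, then $\V\cap\B$ is the torsion part of a torsion pair in $\B$. So $\V$ is an aisle by \cite[Proposition~I.2.1]{HRS}.
\end{proof}

\subsection{Torsion-like classes as preaisles}

Let $\T\subseteq\E$. An object $Z_0\in\E$ is a \emph{$d$-factor} of $\T$ if there are triangles $Z_i\to X_i\to Z_{i-1}$ with $Z_i\in\E$ and $X_i\in\T$ for $1\leq i\leq d$. One calls $\T$ \emph{$d$-FAE closed} if it is closed under $d$-factors and extensions. Put $\F=\E\cap\T^\perp$. Then $\T$ is a \emph{torsion class} if $\T=\E\cap{}^\perp\F$. A torsion class is \emph{positive} if $\Hom(\T,\F[j])=0$ for $j\leq0$. A positive torsion class is an \emph{$s$-torsion class} if $\E=\T*\F$. These notions come from \cite{AET,G,Z,GZ}. For $\Y\subseteq\E$, we write $\phi(\Y)$ for the smallest $d$-FAE closed subcategory containing $\Y$, and $T(\Y)$ for the smallest positive torsion class containing $\Y$.

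\begin{definition}
Let $e\geq0$. An \emph{$e$-preaisle} is a subcategory $\V$, closed under extensions and $[1]$, with $\D^{\leq -e}\subseteq\V\subseteq\D^{\leq0}$. It is \emph{closed} if it equals its closure $\overline{\V}:={}^\perp(\V^\perp)$.
\end{definition}

Every aisle, and more generally every left orthogonal, equals its closure. The closure of an $e$-preaisle is a closed $e$-preaisle with the same right orthogonal. The only $0$-preaisle is $\D^{\leq0}$, and an $e$-preaisle is a $d$-preaisle if $e\leq d$. We write $\Lpre$ for the set of $d$-preaisles and $\Lcl$ for the set of closed ones. Both are complete lattices whose meets are intersections.

\begin{proposition}\label{prop:dict}
The map $\T\mapsto\D^{\leq-d}*\T$ is an isomorphism from the poset of $d$-FAE closed subcategories to $\Lpre$, with inverse $\V\mapsto\V\cap\E$. Under this map:
\begin{enumerate}
\item $s$-torsion classes correspond to the aisles in $\Lpre$, and these correspond to the bounded hearts contained in $\D^{[-d,0]}$;
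\item positive torsion classes correspond to the members of $\Lcl$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion and (1) are \cite[Propositions~3.6 and~3.19, Corollary~3.20]{GZ}. For (2), let $\V=\D^{\leq-d}*\T$ and $\F=\E\cap\T^\perp$. An object $Y$ lies in $\V^\perp$ if and only if $Y\in\D^{\geq-d+1}$ and $\Hom(\T,\sigma_{\leq0}Y)=0$. Thus $\V^\perp=\F*\D^{\geq1}$. The dual computation gives $\overline\V=\D^{\leq-d}*(\E\cap{}^\perp\F)$. So $\V$ is closed if and only if $\T$ is a torsion class. Finally, a torsion class is positive if and only if it is $d$-FAE closed \cite[Lemma~3.11]{GZ}.
\end{proof}

From now on, $\LL$ stands for either $\Lpre$ or $\Lcl$. For $\Y\subseteq\D^{\leq0}$, let $\gen{\Y}_\LL$ be the smallest member of $\LL$ containing $\Y$. For $\Lpre$ this is the extension closure $\gen{\Y}$ of $\D^{\leq-d}$ and all $\Y[i]$ with $i\geq0$. For $\Lcl$ it is $\overline{\gen{\Y}}$. When $\Y\subseteq\E$, these correspond to $\phi(\Y)$ and $T(\Y)$, respectively. In both cases
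\begin{equation}\label{eq:perp}
(\gen{\Y}_\LL)^\perp=\{Z\in\D^{\geq-d+1}\mid\Hom(\Y[i],Z)=0\text{ for all }i\geq0\}.
\end{equation}

For $\V\in\Lpre$, let $\V^+$ be the extension closure of $\V\cup\D^{\leq-d+1}$. This is a $(d-1)$-preaisle, and
\begin{equation}\label{eq:plus}
\V^+[1]=\gen{\V[1]}\subseteq\V\subseteq\V^+ .
\end{equation}
Applying Lemma~\ref{lem:HRS}(2) with $\A=\V^+$ gives the following.

\begin{lemma}\label{lem:step}
If every $(d-1)$-preaisle is an aisle with noetherian heart, then every $d$-preaisle is an aisle.\qed
\end{lemma}

\subsection{Semibricks and wide subcategories}

By a \emph{brick} we mean an object $S$ such that $\End(S)$ is a division ring and $\Hom(S,S[i])=0$ for $i<0$. Note that we include the second condition in the term. A \emph{semibrick} is a set $\cS$ of bricks in $\E$ with $\Hom(S,S'[i])=0$ for all distinct $S,S'\in\cS$ and all $i\leq0$. Bricks and semibricks are taken up to isomorphism.

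A subcategory $\W\subseteq\E$ is \emph{wide} if it is closed under extensions, satisfies $\Hom(\W,\W[i])=0$ for $i<0$, and is an abelian category whose short exact sequences are the triangles with terms in $\W$. Write $\ssim\W$ for its set of simple objects, and $W(\cS)$ for the extension closure of $\cS$. By \cite[Proposition~4.7]{GZ}, the maps $W$ and $\ssim$ are inverse bijections between semibricks and length wide subcategories.

\subsection{Simple-minded collections}\label{sec:smc}

In this subsection $\D=\D^b(\mod\La)$. We call an aisle \emph{algebraic} if its $t$-structure is bounded and its heart is a length category. We use the following results of Koenig and Yang \cite[Sections~5--7]{KY}; for mutation see also \cite{A3}.

The heart of an algebraic aisle $\V$ is equivalent to the module category of a finite-dimensional algebra. Its simple objects form a finite set $\X$, and $\V\mapsto\X$ is a bijection onto the simple-minded collections. The aisle $\V$ is the extension closure of the $\X[i]$ with $i\geq0$, and $\V^\perp$ is that of the $\X[i]$ with $i<0$. For $S\in\X$, the left mutation of $\X$ at $S$ is a simple-minded collection consisting of $S[1]$ and of objects in the heart of $\V$.

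The algebraic members of $\Lpre$ correspond to the $(d+1)$-term simple-minded collections, that is, those contained in $\D^{[-d,0]}$. Under Proposition~\ref{prop:dict} they also correspond to the functorially finite positive torsion classes \cite[Theorem~2.4 and Proposition~7.1]{GZ}. A semibrick $\cS$ is \emph{left-finite} if $T(\cS)$ is functorially finite.

\begin{lemma}\label{lem:mut}
If $\V$ is an algebraic aisle and $S$ is simple in its heart, then $\V\cap{}^\perp S$ is an algebraic aisle.
\end{lemma}

\begin{proof}
Let $\X'$ be the left mutation at $S$, and let $\V'$ be its aisle. Since $S[1]\in\X'$, we have $\Hom(\V',S)=0$. As $\X'\subseteq\V$, this gives $\V'\subseteq\V\cap{}^\perp S$. For $i<0$, each member of $\X'[i]$ is either $S$ or an object of $\V^\perp$. Hence $\V\cap{}^\perp S\subseteq{}^\perp(\V'^\perp)=\V'$.
\end{proof}

\section{Simple objects of preaisles}\label{S3}

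We return to a general $\D$. The aim of this section is to attach a semibrick to each $d$-preaisle, and to compute it for the preaisles generated by a semibrick. We start with the lemma of Nakayama type.

\begin{lemma}\label{lem:nak}
Let $\U\subseteq\V$ be members of $\LL$. If $\gen{\U\cup\V[1]}_\LL=\V$, then $\U=\V$. In particular, every lower cover of $\V$ in $\LL$ contains $\V[1]$.
\end{lemma}

\begin{proof}
We have $\V[d]\subseteq\D^{\leq-d}\subseteq\U$. So it suffices to show, for $i\geq0$, that $\V[i+1]\subseteq\U$ implies $\V[i]\subseteq\U$.

If $\LL=\Lpre$, then $\V$ is the extension closure of $\U\cup\V[1]$. Hence $\V[i]$ is the extension closure of $\U[i]\cup\V[i+1]$, which is contained in $\U$.

If $\LL=\Lcl$, then $\V^\perp=\U^\perp\cap\V[1]^\perp$. Let $Y\in\U^\perp$. Since $\U[i]$ and $\V[i+1]$ are contained in $\U$, we get $Y[-i]\in\U^\perp\cap\V[1]^\perp=\V^\perp$. Thus $\V[i]\subseteq{}^\perp(\U^\perp)=\U$.

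For the last assertion, let $\U$ be a lower cover of $\V$. Then $\gen{\U\cup\V[1]}_\LL$ lies between $\U$ and $\V$ and differs from $\V$, so it equals $\U$.
\end{proof}

\begin{definition}
Let $\V\in\Lpre$. A non-zero object $S\in\V$ is \emph{$\V$-simple} if $\Hom(\V[1],S)=0$ and every non-zero morphism $f\colon X\to S$ with $X\in\V$ satisfies $C(f)\in\V[1]$. We write $\cS(\V)$ for the set of isoclasses of $\V$-simple objects lying in $\E$.
\end{definition}

\begin{lemma}\label{lem:schur}
Let $\V\in\Lpre$.
\begin{enumerate}
\item A non-zero morphism between $\V$-simple objects is invertible. Hence $\cS(\V)$ is a semibrick.
\item If $\V$ is an aisle, the $\V$-simple objects are the simple objects of its heart.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), complete a non-zero $f\colon S\to S'$ to a triangle $C(f)[-1]\xrightarrow{g}S\xrightarrow{f}S'$. Here $C(f)[-1]\in\V$. If $g\neq0$, then $S'\cong C(g)\in\V[1]$, which contradicts $\Hom(\V[1],S')=0$. So $g=0$, and $C(f)$ is a direct summand of $S'$. Since $C(f)\in\V[1]$, it is zero. The vanishing of negative extensions in $\cS(\V)$ follows from $\Hom(\V[1],\cS(\V))=0$.

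For (2), let $\B$ be the heart. A $\V$-simple object $S$ lies in $\B$. The cokernel of a non-zero monomorphism into $S$ lies in $\B\cap\V[1]=0$, so $S$ is simple. Conversely, let $S$ be simple in $\B$, and let $f\colon X\to S$ be non-zero with $X\in\V$. By \eqref{eq:H}, $H_\V(f)$ is non-zero, hence an epimorphism. So $C(f)\in\V$ and $H_\V C(f)=0$, which means $C(f)\in\V[1]$.
\end{proof}

The next lemma produces $\V$-simple objects. Its first case follows the argument of \cite[Lemma~6.5]{GZ}. Its second case removes the $s$-torsion hypothesis from \cite[Lemma~6.6]{GZ}.

\begin{lemma}\label{lem:key}
Let $\U\in\Lpre$, let $S\in\E\cap\U^\perp$ be a brick, and put $\V=\gen{\U\cup\{S\}}_\LL$. Then $S$ is $\V$-simple.
\end{lemma}

\begin{proof}
By \eqref{eq:perp} we have $S[-1]\in\V^\perp$, that is, $\Hom(\V[1],S)=0$. It remains to check the condition on cones.

\textbf{Case 1: $\LL=\Lpre$.} Call $X\in\V$ good if $C(f)\in\V[1]$ for all non-zero $f\colon X\to S$. The objects of $\U$ and the $S[i]$ with $i>0$ are good, since they have no non-zero morphism to $S$. The brick $S$ is good as well. So it suffices to show that good objects are closed under extensions.

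Take a triangle $X_1\xrightarrow{\alpha}X\xrightarrow{\beta}X_2$ with $X_1,X_2$ good, and a non-zero $f\colon X\to S$. If $f\circ\alpha\neq0$, then \eqref{eq:oct} gives $C(f)\in C(f\circ\alpha)*X_2[1]\subseteq\V[1]$. Otherwise $f=g\circ\beta$ with $g\neq0$, and \eqref{eq:oct} gives $C(f)\in X_1[1]*C(g)\subseteq\V[1]$.

\textbf{Case 2: $\LL=\Lcl$.} Let $f\colon X\to S$ be non-zero with $X\in\V$, and let $Z\in\V^\perp$. Since $\V$ is closed, it is enough to show $\Hom(C(f)[-1],Z)=0$. There is an exact sequence
\[0=\Hom(X,Z)\to\Hom(C(f)[-1],Z)\to\Hom(S,Z[1])\xrightarrow{-\circ f}\Hom(X,Z[1]),\]
so we must prove that the last map is injective.

Take $\xi\neq0$ in $\Hom(S,Z[1])$ and form a triangle $Z\to N\to S\xrightarrow{\xi}Z[1]$. Neither $Z$ nor $S$ receives a non-zero morphism from $\U$ or from $S[i]$ with $i>0$. So the same holds for $N$. In the exact sequence
\[0=\Hom(S,Z)\to\Hom(S,N)\to\End(S)\xrightarrow{\xi\circ-}\Hom(S,Z[1]),\]
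the last map is injective because $\End(S)$ is a division ring. Hence $\Hom(S,N)=0$, and $N\in\V^\perp$ by \eqref{eq:perp}. If $\xi\circ f$ were zero, then $f$ would factor through $N$ and would vanish. Therefore $\xi\circ f\neq0$.
\end{proof}

\begin{proposition}\label{prop:recover}
For every semibrick $\cS$ we have $\cS(\gen{\cS}_\LL)=\cS$.
\end{proposition}

\begin{proof}
Put $\V=\gen{\cS}_\LL$. Each $S\in\cS$ lies in $\gen{\cS\setminus\{S\}}^\perp$ by \eqref{eq:perp}, so it is $\V$-simple by Lemma~\ref{lem:key}. Conversely, let $S'\in\cS(\V)$. As $S'\notin\V^\perp$, there is a non-zero morphism $S[i]\to S'$ with $S\in\cS$ and $i\geq0$. Then $i=0$ because $\Hom(\V[1],S')=0$, and $S\cong S'$ by Lemma~\ref{lem:schur}(1).
\end{proof}

\section{From semibricks to coatomic classes}\label{S4}

In this section we determine the images of $T$ and $\phi$, and then give conditions under which the image of $T$ depends only on the lattice.

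\subsection{Lower covers and their labels}

\begin{definition}
A \emph{label} of a cover relation $\U\lessdot\V$ in $\LL$ is a brick in $\V\cap\U^\perp$. The cover is \emph{labelled} if it has a label. We call $\V$ \emph{coatomic} in $\LL$ if every $\U\in\LL$ with $\U\subsetneq\V$ is contained in a lower cover of $\V$.
\end{definition}

Note that $\V\cap\U^\perp\subseteq\E$. We transfer these terms to $d$-FAE closed subcategories (using $\Lpre$) and to positive torsion classes (using $\Lcl$) by Proposition~\ref{prop:dict}.

\begin{theorem}\label{thm:general}
The map $\cS\mapsto\gen{\cS}_\LL$ is a bijection between
\begin{itemize}
\item the set of all semibricks in $\E$, and
\item the set of coatomic members of $\LL$ all of whose lower covers are labelled.
\end{itemize}
Its inverse is $\V\mapsto\cS(\V)$. For $\V=\gen{\cS}_\LL$, the map $S\mapsto\V\cap{}^\perp S$ is a bijection from $\cS$ to the set of lower covers of $\V$, and $S$ is the unique label of $\V\cap{}^\perp S\lessdot\V$.
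\end{theorem}

\begin{proof}
We first note that every label $S$ of a cover $\U\lessdot\V$ belongs to $\cS(\V)$. Indeed, $S\notin\U$ gives $\V=\gen{\U\cup\{S\}}_\LL$, so Lemma~\ref{lem:key} applies.

Let $\V=\gen{\cS}_\LL$, so that $\cS=\cS(\V)$ by Proposition~\ref{prop:recover}. For $S\in\cS$ put $\V_S=\V\cap{}^\perp S$. This subcategory is closed under extensions and contains $\V[1]$ and $\D^{\leq-d}$. It is a left orthogonal whenever $\V$ is one. Hence $\V_S\in\LL$. It contains $\cS\setminus\{S\}$ but not $S$. So the $\V_S$ are pairwise incomparable and properly contained in $\V$.

Suppose that $\U\in\LL$ is contained in $\V$ but in no $\V_S$. For each $S\in\cS$ there is then a non-zero $f\colon X\to S$ with $X\in\U$, and
\[S\in X*C(f)\subseteq\U*\V[1].\]
Thus $\gen{\U\cup\V[1]}_\LL=\V$, and $\U=\V$ by Lemma~\ref{lem:nak}. It follows that $\V$ is coatomic and that its lower covers are exactly the $\V_S$. Clearly $S$ is a label of $\V_S\lessdot\V$. Any label of this cover lies in $\cS$ and outside $\V_S$, so it is isomorphic to $S$.

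Conversely, let $\V$ be coatomic with all lower covers labelled. Then $\gen{\cS(\V)}_\LL\subseteq\V$ contains all the labels, so it lies in no lower cover of $\V$. Hence it equals $\V$.
\end{proof}

\subsection{Existence of labels}

A cover relation need not be labelled, as Section~\ref{S7} will show. The next lemma gives a label whenever the cover lies between an aisle and its shift.

\begin{lemma}\label{lem:label}
Assume that $\D$ is Hom-finite. Let $\U\subsetneq\V$ be members of $\Lcl$, and suppose that $\A[1]\subseteq\U\subseteq\V\subseteq\A$ for some aisle $\A$. Then $\V\cap\U^\perp$ contains a brick.
\end{lemma}

\begin{proof}
Let $\B$ be the heart of $\A$, and put $\C=\V\cap\U^\perp$. Since $\U^\perp\subseteq\A[1]^\perp$, we have $\C\subseteq\B$. By Lemma~\ref{lem:HRS}, for any $f\colon X\to Y$ with $X\in\V$ and $Y\in\U^\perp$, the image of $H_\A(f)$ lies in $\C$. In particular, $\C$ is closed under images in $\B$. As $\U$ is closed and differs from $\V$, some such $f$ is non-zero. Then $H_\A(f)\neq0$ by \eqref{eq:H}, so $\C\neq0$.

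Choose a non-zero $S\in\C$ with $\dim_K\End(S)$ minimal. Factor a non-zero $f\in\End(S)$ through its image as $S\xrightarrow{p}I\xrightarrow{i}S$. The linear map
\[\End(I)\to\End(S),\qquad g\mapsto i\circ g\circ p,\]
is injective. Since $0\neq I\in\C$, it is bijective by minimality. So $i\circ g\circ p=\mathrm{id}_S$ for some $g$. This forces the monomorphism $i$ and the epimorphism $p$ to be invertible, so $f$ is invertible. Finally, $S$ has no negative self-extensions because it lies in a heart.
\end{proof}

\begin{theorem}\label{thm:coatomic}
Assume that $\D$ is Hom-finite and that every $(d-1)$-preaisle is an aisle. Then every cover relation between positive torsion classes in $\E$ is labelled, and $T$ gives bijections
\begin{align*}
\{\text{semibricks in }\E\}&\longrightarrow\{\text{coatomic positive torsion classes}\},\\
\{\text{bricks in }\E\}&\longrightarrow\{\text{completely join-irreducible positive torsion classes}\}.
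\end{align*}
\end{theorem}

\begin{proof}
Let $\U\lessdot\V$ in $\Lcl$. By Lemma~\ref{lem:nak} and \eqref{eq:plus},
\[\V^+[1]=\gen{\V[1]}\subseteq\U\subseteq\V\subseteq\V^+ .\]
By assumption $\V^+$ is an aisle, so the cover is labelled by Lemma~\ref{lem:label}. The first bijection now follows from Theorem~\ref{thm:general}. So does the second, because an element of a complete lattice is completely join-irreducible exactly when it is coatomic with a single lower cover.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:step}, the hypothesis on $(d-1)$-preaisles holds for $d=2$ whenever the heart $\D^{[0,0]}$ is noetherian. Besides module categories, this covers coherent sheaves on projective varieties.
\end{remark}

\subsection{From hearts to semibricks}

Simple-minded collections describe length hearts. The following weaker condition on a heart is the one suited to general semibricks.

\begin{definition}
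A bounded heart $\B\subseteq\D^{[-d,0]}$ has \emph{enough simple subobjects} if every non-zero object of $\B\cap\E$ has a simple subobject in $\B$.
\end{definition}

\begin{theorem}\label{thm:hearts}
Let $\T$ be an $s$-torsion class in $\E$ with corresponding heart $\B$, and put $\cS=(\ssim\B)\cap\E$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\T=T(\cS')$ for some semibrick $\cS'$, which is then equal to $\cS$.
\item[(b)] $\B$ has enough simple subobjects.
\end{enumerate}
If $\D$ is Hom-finite, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\T$ is coatomic as a positive torsion class.
\end{enumerate}
Hence $\B\mapsto(\ssim\B)\cap\E$ is a bijection from the bounded hearts in $\D^{[-d,0]}$ with enough simple subobjects to the semibricks $\cS$ such that $T(\cS)$ is an $s$-torsion class. If such a heart is noetherian, then $\phi(\cS)=T(\cS)$.
\end{theorem}

\begin{proof}
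Let $\V$ be the aisle of $\B$. By Lemma~\ref{lem:schur}(2) we have $\cS=\cS(\V)$. So $\cS'=\cS$ in (a), by Proposition~\ref{prop:recover}.

Assume (a), and let $0\neq N\in\B\cap\E$. Since $N\notin\V^\perp$, \eqref{eq:perp} gives a non-zero morphism $S[i]\to N$ with $S\in\cS$ and $i\geq0$. Both $S$ and $N$ lie in $\B$, so $i=0$ and $S$ is a subobject of $N$. This proves (b).

Assume (b). Put $\U=\gen{\cS\cup\V[1]}$, and let $Y\in\U^\perp$. By Lemma~\ref{lem:HRS}(1), every subobject of $H_\V Y$ lies in $\B\cap\U^\perp\subseteq\E$. A simple subobject would belong to both $\cS$ and $\U^\perp$, which is impossible. So $H_\V Y=0$ by (b), and $Y\in\V^\perp$ by \eqref{eq:H}. Thus $\overline\U=\V$. Lemma~\ref{lem:nak} for $\Lcl$ now gives $\overline{\gen{\cS}}=\V$, which is (a). If $\B$ is noetherian, then $\U$ is an aisle by Lemma~\ref{lem:HRS}(2), so $\U=\overline\U=\V$. Lemma~\ref{lem:nak} for $\Lpre$ then gives $\gen{\cS}=\V$, that is, $\phi(\cS)=T(\cS)$.

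Finally, let $\D$ be Hom-finite. By Lemma~\ref{lem:nak} and Lemma~\ref{lem:label} with $\A=\V$, every lower cover of $\V$ in $\Lcl$ is labelled. So (a) and (c) are equivalent by Theorem~\ref{thm:general}.
\end{proof}

\section{From torsion-like classes back to wide subcategories}\label{S5}

We recall the map $\LW$. Let $\T$ be $d$-FAE closed, with corresponding $d$-preaisle $\V$, and put
\[\G=\{Y\in\T\mid\Hom(\T,Y[-1])=0\}=\V\cap\V[1]^\perp\cap\D^{\geq-d+1}.\]
This is an exact category whose conflations are the triangles with terms in $\G$. A morphism is \emph{admissible} if it is a deflation followed by an inflation. The subcategory
\[\LW(\T)=\{N\in\G\mid\text{every morphism in $\G$ to $N$ is admissible}\}\]
is wide in $\E$ \cite[Definition~5.3, Proposition~5.4 and Remark~5.6]{GZ}. Put $\LWlen=W\circ\ssim\circ\LW$.

The class $\V[1]^\perp\cap\D^{\geq-d+1}$ is closed under extensions and $[-1]$. Consequently:
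\begin{equation}\label{eq:defl}
\text{a morphism $f$ in $\G$ with $C(f)\in\V[1]$ is a deflation in $\G$.}
\end{equation}

The next theorem was proved in \cite[Proposition~6.7]{GZ} under the assumption that $T(\cS)$ is an $s$-torsion class.

\begin{theorem}\label{thm:WLT}
Every semibrick $\cS$ in $\E$ satisfies $\ssim\LW(T(\cS))=\cS$. Equivalently, $\LWlen(T(\cS))=W(\cS)$.
\end{theorem}

\begin{proof}
Let $\V=\overline{\gen{\cS}}$ and $\W'=\LW(T(\cS))$. Each $S\in\cS$ is $\V$-simple by Proposition~\ref{prop:recover}. So $S\in\G$, and every non-zero morphism in $\G$ to $S$ is a deflation by \eqref{eq:defl}. Hence $S\in\W'$. The cokernel of a non-zero monomorphism into $S$ in $\W'$ is its cone, and lies in $\V[1]\cap\G=0$. So $S$ is simple in $\W'$.

Conversely, let $N$ be simple in $\W'$. By \eqref{eq:perp} there is a non-zero morphism $S[i]\to N$ with $S\in\cS$ and $i\geq0$. Since $N\in\V[1]^\perp$, we have $i=0$. Thus $S\cong N$ by Schur's lemma in $\W'$.
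\end{proof}

For $\phi$ we can recover the whole wide subcategory. This strengthens \cite[Corollary~6.8]{GZ}, which gives $\LWlen(\phi(\W))=\W$ for length $\W$. For $\mod\La$ the result is \cite[Proposition~3.3]{MS}.

\begin{theorem}\label{thm:WLphi}
Every wide subcategory $\W$ of $\E$ satisfies $\LW(\phi(\W))=\W$. In particular, $\phi$ is injective on the set of all wide subcategories.
\end{theorem}

\begin{proof}
Let $\V=\gen{\W}$ and $\W'=\LW(\phi(\W))$. By \eqref{eq:perp}, $\W[-1]\subseteq\V^\perp$, so $\W\subseteq\G$. The subcategory $\V$ is the extension closure of $\W$ together with $\V[1]\cup\D^{\leq-d}$, and the latter class has no non-zero morphisms to $\G$. So in Steps 1 and 4 it suffices to treat $X\in\W$ and to pass to extensions.

\textbf{Step 1: if $f\colon X\to M$ with $X\in\V$ and $M\in\W$, then $C(f)\in\V[1]*\W$.}
For $X\in\W$, factoring $f$ through its image in $\W$ gives $C(f)\in(\ker f)[1]*\coker f$. Now let $X_1\xrightarrow{\alpha}X\to X_2$ be a triangle such that the claim holds for $X_1$ and $X_2$. By \eqref{eq:oct} and the claim for $X_1$, there are triangles
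\[X_2\xrightarrow{a}C(f\circ\alpha)\to C(f),\qquad V[1]\to C(f\circ\alpha)\xrightarrow{b}M_1\]
with $V\in\V$ and $M_1\in\W$. Applying \eqref{eq:oct} to $b\circ a$ gives $C(f)\in V[1]*C(b\circ a)$. This lies in $\V[1]*\W$ by the claim for $X_2$.

\textbf{Step 2: $\W\subseteq\W'$.}
Let $f\colon X\to M$ with $X\in\G$ and $M\in\W$. By Step 1 there is a triangle
\begin{equation}\label{eq:VM}
V[1]\to C(f)\to M''\qquad\text{with }V\in\V,\ M''\in\W.
\end{equation}
Let $q$ be the composite $M\to C(f)\to M''$. The octahedral axiom gives triangles
\[M'\xrightarrow{i}M\xrightarrow{q}M'',\qquad X\xrightarrow{p}M'\to V[1]\]
with $f=i\circ p$. The second shows that $M'\in\V$. By \eqref{eq:defl} applied to $q$, we get that $M'\in\G$ and that $i$ is an inflation. By \eqref{eq:defl} again, $p$ is a deflation. So $f$ is admissible.

\textbf{Step 3: $\W$ is closed under quotients in $\W'$.}
Let $f\colon X\to M$ be a monomorphism in $\W'$ with $M\in\W$. Its cokernel is $C(f)\in\G$, so the first morphism in \eqref{eq:VM} vanishes. Then $V[2]$ is a direct summand of $M''$. As $\Hom(V[2],M'')=0$, we get $V=0$ and $C(f)\cong M''\in\W$.

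\textbf{Step 4: every $f\colon X\to N$ with $X\in\V$ and $N\in\W'$ factors through a subobject of $N$ in $\W'$ which belongs to $\W$.}
For $X\in\W$, take the image of $f$ in $\W'$ and use Step 3. Now let $X_1\to X\to X_2$ be a triangle such that the claim holds for $X_1$ and $X_2$. The composite $X_1\to N$ factors through some $N_1\subseteq N$ with $N_1\in\W$. So $X\to N/N_1$ factors through $X_2$, and hence through a subobject $N_2/N_1\in\W$ of $N/N_1$. Then $N_2\in\W$, and the composite $X\to N/N_2$ is zero. The triangle $N_2\to N\to N/N_2$ shows that $f$ factors through $N_2$.

Applying Step 4 to the identity of $N$ gives $\W'\subseteq\W$.
\end{proof}

\section{Brick-finiteness in extended module categories}\label{S6}

From here on $\D=\D^b(\mod\La)$ with its standard $t$-structure, so $\E=\emod{d}$ and $\D$ is Hom-finite. A length heart is noetherian and has enough simple subobjects. Restricting Theorem~\ref{thm:hearts} to length hearts therefore recovers the bijections of \cite[Theorem~7.6]{GZ} for left-finite semibricks, with the following addition.

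\begin{corollary}\label{cor:lf}
If $\cS$ is left-finite, then $\phi(\cS)=T(\cS)$.\qed
\end{corollary}

\subsection{Algebras with finitely many bricks}

\begin{definition}
For $e\geq1$, we call $\La$ \emph{$e$-brick-finite} if $\emod{e}$ contains only finitely many bricks. For $e\leq0$, every algebra is $e$-brick-finite.
\end{definition}

An $e$-brick-finite algebra is $(e-1)$-brick-finite. By \cite{DIJ}, being $1$-brick-finite is the same as being $\tau$-tilting finite.

\begin{lemma}\label{lem:alg}
Let $\V\in\Lcl$ be algebraic.
\begin{enumerate}
\item $\V$ has finitely many lower covers in $\Lcl$, and they are algebraic. Every $\U\in\Lpre$ with $\U\subsetneq\V$ is contained in one of them.
\item Every upper cover of $\V$ in $\Lcl$ is algebraic.
\item If $\V$ is the intersection of a non-empty chain in $\Lcl$, then $\V$ belongs to that chain.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hearts}, $\V=\gen{\cS}=\overline{\gen{\cS}}$ for a finite set $\cS$ of simple objects of the heart. So (1) follows from Theorem~\ref{thm:general}, applied to both lattices, and Lemma~\ref{lem:mut}.

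Let $\mathbb{D}=\Hom_K(-,K)$. The map $\U\mapsto\mathbb{D}(\U^\perp)[d-1]$ is an anti-isomorphism from $\Lcl$ to the corresponding lattice for $\La^{\mathrm{op}}$, with inverse given by the same formula. It preserves algebraic aisles, since it replaces a heart by a shift of its dual. Thus (2) follows from (1) for $\La^{\mathrm{op}}$.

By the same duality, it suffices to prove (3) for joins. Consider a non-empty chain whose members are properly contained in $\V$. By (1), each member lies in one of finitely many lower covers of $\V$. Since the members are totally ordered, one lower cover contains them all. So their join is not $\V$.
\end{proof}

For $d=1$ the next theorem goes back to \cite{DIJ} and \cite{AS}. We adapt the chain argument of \cite{DIJ} and the use of extremal non-functorially finite classes from \cite{Se1,AS}. Requiring (b) for all $d$ at once is silting-discreteness. Under that stronger assumption, hearts were studied in \cite{AMY,PSZ}, and Hara and Wemyss \cite{HW} proved that semibricks can be completed to simple-minded collections. Here $d$ is fixed.

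\begin{theorem}\label{thm:finite}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\La$ is $d$-brick-finite.
\item[(b)] There are finitely many $(d+1)$-term simple-minded collections.
\item[(c)] Every $d$-FAE closed subcategory of $\emod{d}$ is a functorially finite positive torsion class.
\item[(d)] Every positive torsion class in $\emod{d}$ equals $T(\cS)$ for a semibrick $\cS$.
\item[(e)] Every bounded heart contained in $\D^{[-d,0]}$ is a length category.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~\ref{sec:smc}, (b) says that $\Lpre$ has finitely many algebraic members, and (c) says that all its members are algebraic. By Theorem~\ref{thm:hearts}, each algebraic member is generated by a semibrick. This gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d).

(b)$\Rightarrow$(c). Let $\U\in\Lpre$. Since $\D^{\leq0}$ is algebraic, (b) allows us to choose $\V$ minimal among the algebraic members containing $\U$. Then $\U=\V$ by Lemma~\ref{lem:alg}(1).

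(b)$\Rightarrow$(a). By (b) and (c), the set $\Lpre$ is finite. By Proposition~\ref{prop:recover}, distinct bricks generate distinct members of it.

(d)$\Rightarrow$(b). We first show that all members of $\Lcl$ are algebraic. Otherwise, by Lemma~\ref{lem:alg}(3) and Zorn's lemma, there is a minimal non-algebraic $\V\in\Lcl$. It differs from the least element $\D^{\leq-d}$, and it is coatomic by (d) and Theorem~\ref{thm:general}. So it has a lower cover, which is algebraic by minimality. This contradicts Lemma~\ref{lem:alg}(2).

Now suppose that $\Lcl$ is infinite. By Lemma~\ref{lem:alg}(1), a member which contains infinitely many members has a lower cover with the same property. Starting from $\D^{\leq0}$, we obtain an infinite strictly descending chain. Its intersection is algebraic, which contradicts Lemma~\ref{lem:alg}(3).

(c)$\Leftrightarrow$(e). By Proposition~\ref{prop:dict}(1), condition (e) says that every aisle in $\Lpre$ is algebraic. So (c) implies (e). Assuming (e), we show by induction that all $m$-preaisles are algebraic for $0\leq m\leq d$. This is clear for $m=0$. If it holds for $m-1$, then every $m$-preaisle is an aisle by Lemma~\ref{lem:step}, and hence is algebraic by (e).
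\end{proof}

\subsection{Bijections for all semibricks}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\La$ be a finite-dimensional algebra and let $d\geq1$.
\begin{enumerate}
\item Suppose that $\La$ is $(d-2)$-brick-finite, which is automatic for $d\leq2$. Then in $\emod{d}$ there is a commutative triangle of bijections
\[
\begin{tikzcd}[column sep=-3.5em,row sep=2.4em]
\{\text{semibricks}\}\arrow[rr,"W"]\arrow[dr,"T"'] & & \{\text{length wide subcategories}\}\\
& \{\text{coatomic positive torsion classes}\}\arrow[ur,"\LWlen"'] &
\end{tikzcd}
\]
The members of a semibrick $\cS$ are the labels of the lower covers of $T(\cS)$. Bricks correspond to the completely join-irreducible positive torsion classes.
\item Suppose that $\La$ is $(d-1)$-brick-finite. Then, in addition, every $d$-FAE closed subcategory is an $s$-torsion class and every wide subcategory is length. Hence $\phi=T$ and $\LWlen=\LW$. The map $\B\mapsto(\ssim\B)\cap\emod{d}$ is a bijection from the bounded hearts in $\D^{[-d,0]}$ with enough simple subobjects to the set of all semibricks.
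\item Suppose that $\La$ is $d$-brick-finite. Then, in addition, every semibrick is left-finite. It equals $\X\cap\emod{d}$ for a unique $(d+1)$-term simple-minded collection $\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e\geq0$ and suppose that $\La$ is $e$-brick-finite. Then every $e$-preaisle is algebraic: this is trivial for $e=0$, and is Theorem~\ref{thm:finite} otherwise. By Lemma~\ref{lem:step}, every $(e+1)$-preaisle is an aisle.

In (1), it follows that every $(d-1)$-preaisle is an aisle, the case $d=1$ being trivial. So $T$ is a bijection by Theorem~\ref{thm:coatomic}, which also gives the statement on bricks. The labels are identified in Theorem~\ref{thm:general}. The map $W$ is a bijection, and the triangle commutes by Theorem~\ref{thm:WLT}.

In (2), every $(d-1)$-preaisle is algebraic and every $d$-preaisle is an aisle. This proves the assertion on $d$-FAE closed subcategories, and the bijection with hearts follows from Theorem~\ref{thm:hearts}. Let $\W$ be wide, and put $\A=\gen{\W}^+$. Then $\A[1]=\gen{\W[1]}$, so $\W\subseteq\A\cap\A[1]^\perp$ by \eqref{eq:perp}. Thus $\W$ embeds fully faithfully and exactly into the length heart of $\A$, and is therefore a length category.

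Part (3) follows from Theorems~\ref{thm:finite} and~\ref{thm:hearts}.
\end{proof}

We can prove only a partial converse to (2). Enomoto \cite{E} conjectured that an algebra with infinitely many bricks in its module category has an infinite semibrick there; see \cite{A2} for a recent account.

\begin{proposition}\label{prop:converse}
Let $d\geq2$, and suppose that every $d$-FAE closed subcategory of $\emod{d}$ is an $s$-torsion class. Then every semibrick in $\emod{(d-1)}$ is finite. If Enomoto's conjecture holds for all finite-dimensional $K$-algebras, then $\La$ is $(d-1)$-brick-finite.
\end{proposition}

\begin{proof}
Suppose that $\cS\subseteq\emod{(d-1)}$ is an infinite semibrick. After passing to an infinite subset and shifting, we may assume that every $S\in\cS$ has non-zero cohomology in degree $0$. Let $\A$ be the smallest $(d-1)$-preaisle containing $\cS$. It is an aisle by assumption. By Proposition~\ref{prop:recover} and Lemma~\ref{lem:schur}(2), with $d-1$ in place of $d$, the members of $\cS$ are simple in its heart. So $W(\cS)$ is a Serre subcategory of that heart, and
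\[\U=\{X\in\A\mid H_\A X\in W(\cS)\}\]
is a $d$-preaisle, hence an aisle. Let $I$ be an injective cogenerator of $\mod\La$, and let $X\to I$ be a right $\U$-approximation. It factors through $H_\A X$, because $\Hom(\A[1],I)=0$. Each $S\in\cS$ has a non-zero morphism to $I$, and therefore one to $H_\A X$. This is impossible, since $H_\A X$ has finite length.

Now suppose that $\La$ is not $(d-1)$-brick-finite. Take the least $e$ such that $\La$ is not $e$-brick-finite, so $1\leq e\leq d-1$. By Theorem~\ref{thm:finite} (trivially if $e=1$), there are finitely many $(e-1)$-preaisles, and all are algebraic. Their hearts lie in $\emod{e}$. Each brick in $\emod{e}$ lies in the heart of the smallest $(e-1)$-preaisle containing it. So one of these hearts has infinitely many bricks. It is a module category, so the conjecture would give an infinite semibrick in $\emod{e}$, contradicting the first part.
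\end{proof}

\section{Two counterexamples}\label{S7}

This section shows that $d-1$ cannot be replaced by $d-2$ in Theorem~\ref{thm:main}(2), and that $d-2$ cannot be replaced by $d-3$ in Theorem~\ref{thm:main}(1). Both algebras below are hereditary, so every complex is a direct sum of shifted modules.

\begin{example}\label{ex:kron}
Let $\La$ be the Kronecker algebra and let $d=2$. Write $\mathcal P$, $\mathcal R$, $\mathcal I$ for the indecomposable preprojective, regular and preinjective modules. Let $\cS$ be the semibrick of all simple regular modules. No non-zero module $M$ satisfies $\Hom(\cS,M)=0=\Ext^1(\cS,M)$. So \eqref{eq:perp} gives $\gen{\cS}^\perp\cap\E=\add\mathcal P$, and
\[T(\cS)=\add\bigl(\mathcal R\cup\mathcal I\cup(\mod\La)[1]\bigr).\]
On the other hand, $\add(\mathcal R\cup\mathcal R[1]\cup\mathcal I[1])$ is $2$-FAE closed by \cite[Example~3.22]{GZ}, so it contains $\phi(\cS)$. Hence $\phi(\cS)\neq T(\cS)$.

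The wide subcategories $\add\mathcal R$ and $\add(\mathcal R\cup\mathcal I\cup\mathcal P[1])$ (see \cite[Example~5.7]{GZ}) both generate the positive torsion class $T(\cS)$. So $\phi$ cannot be replaced by $T$ in Theorem~\ref{thm:WLphi}.
\end{example}

\begin{theorem}\label{thm:counter}
Let $\mod\La$ be the category of finite-dimensional representations of the quiver
\[\begin{tikzcd}0\arrow[r] & 1\arrow[r,shift left,"a"]\arrow[r,shift right,"b"'] & 2.\end{tikzcd}\]
For every $d\geq3$ there is a coatomic positive torsion class in $\emod{d}$, with exactly two lower covers, which is not of the form $T(\cS)$ for any semibrick $\cS$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general}, it suffices to find a coatomic $\V\in\Lcl$ with exactly two lower covers $\U$ and $\U'$, such that $\V\cap\U^\perp=0$. The shift $[d-3]$ identifies the closed $3$-preaisles with the closed $d$-preaisles contained in $\D^{\leq-d+3}$. So we may assume $d=3$.

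Let $P$ be the indecomposable projective at the vertex $0$; its dimension vector is $(1,1,2)$. Let $I$ be the simple injective at the vertex $0$. Let $R$ be the representation of dimension vector $(0,1,1)$ with $R_a=1$ and $R_b=0$. For any module $M$,
\begin{gather*}
\Hom(P,M)=M_0,\qquad \Hom(M,I)=\Hom_K(M_0,K),\\
\Hom(R,M)=\ker M_b,\qquad \Ext^1(R,M)=\coker M_b .
\end{gather*}
Modules with $M_0=0$ are Kronecker modules, and $W(R)$ is the additive hull of the tube of $R$ among them. Put
\begin{align*}
\N&=\{M\in\mod\La\mid M_0=0\text{ and }M_b\text{ is bijective}\},\\
\Z&=\{M\in\mod\La\mid\Hom(M,\N)=0=\Ext^1(M,\N)\}.
\end{align*}

\textbf{Step 1: every $M\in\Z$ fits into an exact sequence}
\begin{equation}\label{eq:seq}
0\to P^m\to M\to A\to0\qquad\text{with } m=\dim M_0,\ A\in W(R).
\end{equation}
An indecomposable Kronecker module in $\Z$ has Euler form zero against the dimension vector $(0,1,1)$, so it is regular. It does not lie in $\N$, so it belongs to the tube of $R$. Hence all Kronecker modules in $\Z$ lie in $W(R)$.

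Consider the evaluation map $\varepsilon\colon P\otimes_K M_0\to M$, which is bijective at the vertex $0$. Both its source and its target lie in $\Z$. So $C(\varepsilon)\cong(\ker\varepsilon)[1]\oplus\coker\varepsilon$ has no non-zero morphism to any shift of $\N$. Thus $\ker\varepsilon$ and $\coker\varepsilon$ are Kronecker modules in $\Z$, and lie in $W(R)$. The kernel is also projective, so it is zero.

\textbf{Step 2: the preaisles.}
Let $\V=\overline{\gen{R,P[1]}}$. By \eqref{eq:perp}, a non-zero shifted module $M[j]$ lies in $\V^\perp$ exactly in the following cases:
\begin{equation}\label{eq:list}
j<0;\qquad j=0\text{ and }M_b\text{ is injective};\qquad j\in\{1,2\}\text{ and }M\in\N .
\end{equation}
In particular, $\V^\perp$ contains $\N$, $\N[1]$, $\N[2]$ and $I$. So $M[1]\in\V$ implies $M\in\Z$. Likewise $M\in\V$ implies $M\in\Z$ and $M_0=0$, hence $M\in W(R)$. Put
\[\U=\V\cap{}^\perp(I[1]),\qquad\U'=\V\cap{}^\perp R .\]
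Both are left orthogonals containing $\D^{\leq-3}$. Both contain $\V[1]$, since $I$ and $R[-1]$ lie in $\V^\perp$. So they belong to $\Lcl$. Moreover $R\in\U\setminus\U'$ and $P[1]\in\U'\setminus\U$.

\textbf{Step 3: $\V$ is coatomic with lower covers $\U$ and $\U'$.}
Let $\X\in\Lcl$ be contained in $\V$ but in neither $\U$ nor $\U'$. We must show $\X=\V$. Note that $\X$ is closed under cones and direct summands.

Since $\X\not\subseteq\U'$, some indecomposable object of $\X$ has a non-zero morphism to $R$. It is a module, so it lies in the tube of $R$ by Step 2. It therefore has an endomorphism with cokernel $R$. The cone of this endomorphism has $R$ as a direct summand. Hence $R\in\X$ and $W(R)\subseteq\X$.

Since $\X\not\subseteq\U$ and $I$ is injective, there is a module $M$ with $M[1]\in\X$ and $M_0\neq0$. By Step 2, $M\in\Z$. So \eqref{eq:seq} gives a triangle $A\to P^m[1]\to M[1]$ with $m>0$ and $A\in\X$. Thus $P[1]\in\X$, and $\X=\V$.

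\textbf{Step 4: $\V\cap\U^\perp=0$.}
Suppose that $M[j]\in\V\cap\U^\perp$ for a non-zero module $M$. Then $0\leq j\leq2$. Recall that $\U$ contains $R[i]$ for all $i\geq0$, as well as $P[2]$. If $j=0$, it follows that $M_b$ is injective. If $j=2$, it follows that $M\in\N$. In both cases $M[j]\in\V\cap\V^\perp=0$ by \eqref{eq:list}, a contradiction.

If $j=1$, then $M_b$ is bijective and $M\in\Z$. By \eqref{eq:seq},
\[\dim M_0=\dim M_2-\dim M_1=0 .\]
So $M\in\N\cap\Z=0$, which is again a contradiction.
\end{proof}

\end{document}
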